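\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Ser}{\mathsf{Ser}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
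\newtheorem{remark}[theorem]{Remark}

\title{A direct proof of reconstruction from the Serre invariant locus%
\thanks{2020 \emph{Mathematics Subject Classification.} 14F08 (primary), 18G80 (secondary).
\emph{Key words and phrases.} Bondal--Orlov reconstruction, Matsui spectrum, perfect complex, Serre functor, support.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito recently generalized the reconstruction theorem of Bondal--Orlov and Ballard by locating a Gorenstein proper variety as a connected component of the Serre invariant locus of its perfect derived category. That proof rests on Thomason's classification of tensor ideals, Balmer's reconstruction theorem, comparison theorems of Matsui and Matsukawa, and the derived invariance of the Gorenstein property. We prove the same theorem without any of these results. The main tool is a short lemma: if the supports of a perfect complex $E$ and a quasi-coherent complex $M$ meet only inside an affine open subset, then $\Hom^*(E,M)$ vanishes exactly when the supports are disjoint.
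\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{BO01}, Bondal and Orlov showed that a smooth projective variety with ample or anti-ample canonical bundle is determined by its derived category, and Ballard \cite{Bal11} treated the Gorenstein case. Ito and Matsui \cite{IM24} reproved these results by means of the Matsui spectrum, a ringed space whose points are certain thick subcategories. The points fixed by the Serre functor form the \textbf{Serre invariant locus} $\Spec^\Ser\Perf X$. In terms of this locus, Ito obtained the following generalization \cite[Theorem 1.1]{Ito25}, which needs no projectivity and also covers complex elliptic curves.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ be an $n$-dimensional Gorenstein proper variety over a field $k$. Assume that $\Spec^\Ser\Perf X$ is a separated $k$-scheme and that its connected components of dimension $n$, with their reduced structures, are mutually isomorphic.
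\begin{enumerate}
\item $X$ is isomorphic to one, and hence to each, of these components. Thus the triangulated category $\Perf X$ recovers $X$.
\item Every variety $Y$ admitting an exact equivalence $\Perf Y\simeq\Perf X$ is isomorphic to $X$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof. For comparison, we first list the steps of the proof in \cite{Ito25}, the only earlier one known to us.
\begin{itemize}
\item Thomason's classification of thick tensor ideals \cite{Tho97}, proved through a tensor nilpotence theorem, leads to Balmer's identification of $X$ with the tensor triangular spectrum of $\Perf X$ \cite{Bal02,Bal05}.
\item Theorems of Matsui \cite{Mat21,Mat23} compare prime tensor ideals with prime thick subcategories, describe the spectra of Verdier quotients and of dense subcategories, and compare the structure sheaves.
\item An argument of Matsukawa \cite{Mk25} shows that Balmer's spectrum is open in Matsui's. It combines the results above with the split generator of Bondal--Van den Bergh \cite{BVdB03} and the localization theorem of Thomason--Trobaugh \cite{TT90}.
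\item By \cite[Proposition 1.5]{SS12}, $Y$ is again proper and Gorenstein. Both varieties are then open and closed in the Serre invariant locus.
\end{itemize}

We keep the final ``open and closed'' argument, which is due to Ito and Matsui. Of the results just listed, we use only the localization theorem. We add two standard facts on compact objects (see Theorem \ref{thm:inputs}) and the following observation, whose proof takes two paragraphs.

\begin{lemma}[Lemma \ref{lem:key}]
Let $E$ be a perfect complex and $M$ a complex with quasi-coherent cohomology on a variety. If $\Supp E\cap\Supp M$ lies in an affine open subset, then $\Hom^*(E,M)=0$ if and only if this intersection is empty.
\end{lemma}

The lemma is used in two ways.
\begin{itemize}
\item Applied along an affine cover, it determines all thick subcategories containing a suitable object $G_U$ (Proposition \ref{prop:thick}). This shows both that the points of $X$ define primes and that these primes form an open set. Tensor ideals, tensor nilpotence and the Balmer spectrum do not appear.
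\item Applied at a closed point, it shows that a Serre functor preserves supports (Lemma \ref{lem:serre}). We therefore need no formula for the Serre functor of $Y$, and we never need to know that $Y$ is Gorenstein.
\end{itemize}
We also prove directly that $Y$ is proper and that $\dim Y=n$. The latter equality is used implicitly in \cite{Ito25}.

Several ideas below come from earlier work. The first half of the proof of the lemma, that residue fields detect nonzero complexes, is Neeman's \cite[Lemma 2.12]{Nee92a}. Barthel, Castellana, Heard and Sanders \cite{BCHS23} combined that fact with homological spectra to reprove the Hopkins--Neeman theorem, which is the affine case of Proposition \ref{prop:thick}. Proving openness by finding one object for each affine open subset is the strategy of \cite{IM24,Mk25}. Our induction over a cover resembles the constructions of generators in \cite{BVdB03} and \cite[Theorem 6.8]{Rou08}; see also the generation criteria of \cite{IO25}. More recently, Ito and Olander \cite{IO26} proved a reconstruction theorem for schemes with nowhere torsion canonical bundle. That hypothesis excludes elliptic curves, so their result does not contain Theorem \ref{thm:intro}.

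\section{Supports and the Matsui spectrum}

We fix an arbitrary field $k$. A \textbf{variety} is a separated integral $k$-scheme of finite type. Categories and functors are $k$-linear, and all tensor products, pullbacks and pushforwards are derived. We write $\Hom^*(E,M)=\bigoplus_i\Hom(E,M[i])$. Our definitions of the spectra agree with those in \cite{Ito25}.

\begin{notation}
Let $\cT$ be an essentially small triangulated category.
\begin{enumerate}
\item A thick subcategory $\cP\subset\cT$ is \textbf{prime} if there is a smallest thick subcategory strictly containing it. In particular, a prime is never an intersection of strictly larger thick subcategories.
\item The \textbf{Matsui spectrum} $\Spc_\vartriangle\cT$ is the set of primes. A basis of its topology is given by the sets $B(E)=\{\cP\mid E\in\cP\}$ for $E\in\cT$.
\item We call $\cT$ \textbf{proper} if $\Hom^*(E,F)$ is finite-dimensional for all $E,F\in\cT$. A \textbf{Serre functor} is then an autoequivalence $\bS$ with bifunctorial isomorphisms $\Hom(F,\bS E)\cong\Hom(E,F)^*$. It is unique up to isomorphism if it exists.
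\end{enumerate}
\end{notation}

\begin{construction}\label{con:sheaf}
Let $\Sigma\subset\Spc_\vartriangle\cT$ be a subspace. For $V\subset\Sigma$ open, let $\cT(V)$ be the idempotent completion of $\cT/\bigcap_{\cP\in V}\cP$. Its \textbf{center} $Z(\cT(V))$ is the $k$-algebra of those endomorphisms $\alpha$ of the identity functor that commute with the shift. Such an $\alpha$ is \textbf{locally nilpotent} if every component $\alpha_E$ is nilpotent. We define $\cO_\Sigma$ by sheafifying
\[
V\longmapsto Z(\cT(V))/(\text{locally nilpotent elements}).
\]
Restriction to $V'\subset V$ applies the canonical functor $\cT(V)\to\cT(V')$ to the components $\alpha_E$. If $\cT$ has a Serre functor $\bS$, the \textbf{Serre invariant locus} $\Spec^\Ser\cT$ is the ringed space $(\Sigma,\cO_\Sigma)$ for $\Sigma=\{\cP\mid\bS(\cP)=\cP\}$. By construction, an exact equivalence induces an isomorphism of Serre invariant loci over $k$.
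\end{construction}

\begin{notation}
Let $X$ be a variety, and let $\D(X)$ be the unbounded derived category of $\cO_X$-modules with quasi-coherent cohomology.
\begin{enumerate}
\item The \textbf{support} of $M\in\D(X)$ is $\Supp M=\{x\in X\mid i_x^*M\neq0\}$, where $i_x\colon\Spec\kappa(x)\to X$. The K\"unneth formula over a field gives
\[
\Supp(M\otimes N)=\Supp M\cap\Supp N.
\]
If $E$ is perfect, then $\Supp E=\Supp E^\vee$, and by Nakayama's lemma this is the closed set $\{x\mid E_x\neq0\}$.
\item For any point $x\in X$, closed or not, put $\cP_x=\{E\in\Perf X\mid x\notin\Supp E\}$. This is a thick subcategory.
\item For $\cI\subset\Perf X$, put $\cI^\perp=\{M\in\D(X)\mid\Hom^*(F,M)=0\text{ for all }F\in\cI\}$.
\end{enumerate}
\end{notation}

Apart from textbook algebraic geometry (the projection formula, base change, Serre duality and a criterion for properness), the proof of Theorem \ref{thm:intro} quotes only the following facts.

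\begin{theorem}[{\cite[5.2.2--5.2.4]{TT90}, \cite[\S2]{Nee96}, \cite[Lemmas 1.7 and 2.2]{Nee92b}}]\label{thm:inputs}
Let $X$ be a variety.
\begin{enumerate}
\item For $U\subset X$ open, restriction gives a fully faithful functor
\[
\Perf X/\{E\mid E|_U=0\}\longrightarrow\Perf U
\]
whose essential image contains $K\oplus K[1]$ for every $K\in\Perf U$.
\item The compact objects of $\D(X)$ are the perfect complexes, and $(\Perf X)^\perp=0$.
\item If $\cI\subset\Perf X$ is thick and $E$ is a perfect complex not in $\cI$, then $\Hom(E,M)\neq0$ for some $M\in\cI^\perp$.
\end{enumerate}
\end{theorem}

Part (iii) involves no geometry and holds in every compactly generated triangulated category. Indeed, Bousfield localization gives a triangle $E'\to E\to M$ with $M\in\cI^\perp$ and with $E'$ in the localizing subcategory generated by $\cI$. If $E\to M$ were zero, then $E$ would be a summand of $E'$. But every compact object of that localizing subcategory lies in $\cI$, by \cite[Lemma 2.2]{Nee92b}.

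We recall a well-known consequence of part (i), together with its proof.

\begin{lemma}[{cf.\ \cite[Lemma 3.4]{Tho97}}]\label{lem:closed}
Every closed subset $Z$ of a variety $X$ is the support of a perfect complex.
\end{lemma}

\begin{proof}
Taking direct sums, we may assume that $Z$ is irreducible. Choose an affine open $U$ meeting $Z$ and a Koszul complex $K$ on $U$ with support $Z\cap U$. This set is closed in $U\cup(X\setminus Z)$, so extension by zero makes $K$ a perfect complex on $U\cup(X\setminus Z)$. By Theorem \ref{thm:inputs} (i), $K\oplus K[1]$ extends from there to a perfect complex on $X$. Its support is a closed subset of $Z$ containing the dense subset $Z\cap U$, so it equals $Z$.
\end{proof}

\section{Varieties inside the Matsui spectrum}

In this section, $X$ is any variety.

\subsection{Orthogonality and thick subcategories}

We begin with the lemma announced in the introduction.

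\begin{lemma}\label{lem:key}
Let $E\in\Perf X$ and $M\in\D(X)$, and suppose that $W=\Supp E\cap\Supp M$ lies in an affine open subset $U$. Then $\Hom^*(E,M)=0$ if and only if $W=\emptyset$.
\end{lemma}

\begin{proof}
We first show that a nonzero $N\in\D(X)$ has nonempty support. We may assume $X=\Spec R$. Choose an ideal $\fp$ maximal among those with $N\otimes R/\fp\neq0$. The module $R/\fp$ has a finite filtration with factors $R/\mathfrak q$ for primes $\mathfrak q\supset\fp$, so maximality forces $\fp$ to be prime. Each $f\in R\setminus\fp$ acts invertibly on $N\otimes R/\fp$, because the cone is $N\otimes R/(\fp,f)=0$. Hence $N\otimes\kappa(\fp)\cong N\otimes R/\fp\neq0$.

Now put $N=E^\vee\otimes M$, so that $\Supp N=W$, and let $j\colon U\to X$ be the inclusion. The cone $C$ of $\cO_X\to j_*\cO_U$ vanishes on $U$. Thus $N\otimes C$ has empty support, and so it is zero. By the projection formula, $N\cong N\otimes j_*\cO_U\cong j_*j^*N$, whence
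\[
\Hom^*(E,M)=H^*(X,N)=H^*(U,j^*N).
\]
Since $U$ is affine, this vanishes if and only if $j^*N=0$, that is, if and only if $W=\emptyset$.
\end{proof}

The next statement takes the place of the classification theorems.

\begin{prop}\label{prop:thick}
For each affine open $U\subset X$ there is a perfect complex $G_U$ with support $X\setminus U$ such that every thick subcategory $\cI\subset\Perf X$ containing $G_U$ is an intersection of subcategories of the form $\cP_x$.
\end{prop}

\begin{proof}
Choose an affine open cover $U_1,\dots,U_r$ of $X$ with $U_1=U$, and put $V_i=U_1\cup\dots\cup U_i$. Let $G_i$ be any perfect complex with support $X\setminus V_i$ (Lemma \ref{lem:closed}), and set $G_U=\bigoplus_iG_i$.

Suppose that $G_U\in\cI$ and that $E$ is a perfect complex not in $\cI$. We must find $x$ with $\cI\subset\cP_x$ and $E\notin\cP_x$. By Theorem \ref{thm:inputs} (iii), there is $M\in\cI^\perp$ with $\Hom(E,M)\neq0$.

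If $\Supp M\subset V_{i+1}$ for some $i\geq1$, then $\Supp G_i\cap\Supp M\subset U_{i+1}$. Since $G_i\in\cI$, this intersection is empty by Lemma \ref{lem:key}, which means $\Supp M\subset V_i$. Descending from $V_r=X$, we get $\Supp M\subset U$.

Lemma \ref{lem:key} now applies to $M$ and any perfect complex. It shows that $\Supp M$ contains a point $x$ of $\Supp E$ and is disjoint from $\Supp F$ for every $F\in\cI$. This $x$ is as required.
\end{proof}

\begin{remark}
For $U=X$ affine we have $G_U=0$, and the proposition is the Hopkins--Neeman theorem that thick subcategories are determined by supports. In general it shows that $G_U$ split-generates the kernel of $\Perf X\to\Perf U$. So these two ingredients of the earlier proof are consequences of our argument, and neither is assumed.
\end{remark}

\subsection{The open immersion}

We can now read off the comparison theorem of Matsui and Matsukawa \cite{Mat23,Mk25} for varieties.

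\begin{theorem}\label{thm:open}
Each $\cP_x$ is prime. For any subspace $\Sigma\subset\Spc_\vartriangle\Perf X$ containing all the $\cP_x$, the map $\iota\colon x\mapsto\cP_x$ underlies an open immersion $X\to(\Sigma,\cO_\Sigma)$ of ringed spaces over $k$.
\end{theorem}

\begin{proof}
\emph{Primality.} Choose an affine open $U\ni x$ and a perfect complex $K$ with support $\overline{\{x\}}$. Then $G_U\in\cP_x$ and $K\notin\cP_x$. Let $\cI\supset\cP_x$ be thick with $K\notin\cI$. Proposition \ref{prop:thick} gives a point $y$ with $\cI\subset\cP_y$ and $y\in\Supp K=\overline{\{x\}}$. Supports of perfect complexes are closed, so $\cP_y\subset\cP_x$, and therefore $\cI=\cP_x$. Thus $\cP_x$ and $K$ generate the smallest thick subcategory strictly containing $\cP_x$.

\emph{Topology.} The sets $\iota^{-1}B(E)=X\setminus\Supp E$ are exactly the open subsets of $X$, by Lemma \ref{lem:closed}. As $X$ is a $T_0$-space, $\iota$ is a homeomorphism onto its image. A prime containing $G_U$ is an intersection of subcategories $\cP_x$ by Proposition \ref{prop:thick}, so it equals one of them. Hence $\iota(U)=B(G_U)$ for every affine open $U$, and $\iota(X)$ is open.

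\emph{Structure sheaf.} This step follows Balmer \cite[\S8]{Bal02}. Let $\cT=\Perf X$ and let $U=\Spec R$ be open in $X$. Since $\bigcap_{x\in U}\cP_x=\{E\mid E|_U=0\}$, Theorem \ref{thm:inputs} (i) identifies $\cT(\iota U)$ with $\Perf U$. Consider the $k$-algebra map
\[
Z(\Perf U)\longrightarrow R,\qquad\alpha\longmapsto\alpha_{\cO_U}.
\]
It is surjective because $\Perf U$ is $R$-linear, and it kills locally nilpotent elements because $R$ is reduced. Conversely, suppose $\alpha_{\cO_U}=0$. The objects on which $\alpha$ is nilpotent are closed under shifts and summands. They are also closed under extensions: if $F'\to F\to F''$ is a triangle with $\alpha_{F'}^a=0$ and $\alpha_{F''}^b=0$, then $\alpha_F^b$ factors through $F'\to F$, so $\alpha_F^{a+b}=0$. As $\cO_U$ split-generates $\Perf U$, the element $\alpha$ is locally nilpotent.

Evaluation at the structure sheaf therefore identifies the presheaf of Construction \ref{con:sheaf} with $\cO_X$ on affine opens, compatibly with restriction. These opens form a basis, so $\iota^{-1}\cO_\Sigma\cong\cO_X$.
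\end{proof}

\section{Reconstruction of varieties}

If $X$ is a Gorenstein proper variety of dimension $n$, then $\omega_X$ is a line bundle, $\Perf X$ is proper, and $-\otimes\omega_X[n]$ is a Serre functor by Serre duality. We now restate Ito's theorem.

\begin{theorem}\label{thm:main}
Let $X$ be an $n$-dimensional Gorenstein proper variety. Assume that $\Sigma=\Spec^\Ser\Perf X$ is a separated $k$-scheme and that its connected components of dimension $n$, with their reduced structures, are mutually isomorphic.
\begin{enumerate}
\item $X$ is isomorphic to one, and hence to each, of these components. Thus the triangulated category $\Perf X$ recovers $X$.
\item Every variety $Y$ admitting an exact equivalence $\Perf Y\simeq\Perf X$ is isomorphic to $X$.
\end{enumerate}
\end{theorem}

Since $Y$ is an arbitrary variety, we first extract what we need about it from its category.

\begin{lemma}\label{lem:serre}
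Let $Y$ be a variety such that $\Perf Y$ is proper and has a Serre functor $\bS$.
\begin{enumerate}
\item $\Supp\bS E=\Supp E$ for all $E\in\Perf Y$. In particular, $\bS$ fixes every $\cP_y$.
\item There is a nonzero $E\in\Perf Y$ with $\bS E\cong E[\dim Y]$.
\item $Y$ is proper over $k$.
\end{enumerate}
\end{lemma}

Part (iii) is known; see \cite[Proposition 3.30]{Orl16}, or \cite[\S2.2]{IO26} for a proof using affine curves. We deduce it from the tools already at hand.

\begin{proof}
For part (i), let $y$ be a closed point and $K$ a perfect complex with support $\{y\}$. Lemma \ref{lem:key} applies to both pairs $(E,K)$ and $(K,\bS E)$, so
\[
y\in\Supp E\iff\Hom^*(E,K)\neq0\iff\Hom^*(K,\bS E)\neq0\iff y\in\Supp\bS E.
\]
Closed subsets of $Y$ with the same closed points are equal.

For part (ii), put $d=\dim Y$ and choose a closed point $y$ in the regular locus of $Y$, which is open and nonempty. The skyscraper sheaf $E=\kappa(y)$ is perfect. By its Koszul resolution,
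\[
H^i(Y,\bS E)\cong\Hom(E,\cO_Y[-i])^*
\]
vanishes for $i\neq-d$ and has dimension $[\kappa(y):k]$ for $i=-d$. By part (i), $\bS E$ is supported at $y$. It therefore has a single nonzero cohomology sheaf, which lies in degree $-d$ and has length one. So $\bS E\cong E[d]$.

For part (iii), recall that a separated $k$-scheme $Y$ of finite type is proper if the projection $p\colon Y\times\mathbb A^m\to\mathbb A^m$ is closed for every $m$ \cite[Corollaire 5.6.3]{EGA}. Let $q$ be the projection to $Y$, and consider the thick subcategory
\[
\cI=\{F\in\Perf(Y\times\mathbb A^m)\mid p_*F\text{ is perfect}\}.
\]
It contains $q^*E$ for every $E\in\Perf Y$, since $p_*q^*E\cong R\Gamma(Y,E)\otimes_k\cO_{\mathbb A^m}$ and $\Perf Y$ is proper. If $M\in\cI^\perp$, then $q_*M\in(\Perf Y)^\perp=0$, and so $M=0$ because $q$ is affine. By Theorem \ref{thm:inputs} (iii), $\cI$ contains every perfect complex.

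Now let $Z\subset Y\times\mathbb A^m$ be closed, and write $Z=\Supp G$ with $G$ perfect. Then $N=p_*(G^\vee\otimes G)$ is perfect. For $t\in\mathbb A^m$, let $G_t$ be the pullback of $G$ to the fiber over $t$. As $p$ is flat, base change gives $i_t^*N\cong R\!\Hom(G_t,G_t)$. This is nonzero exactly when $G_t\neq0$, that is, when $t\in p(Z)$. Hence $p(Z)=\Supp N$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be any variety with an exact equivalence $\Perf Y\simeq\Perf X$; we allow $Y=X$. Then $\Perf Y$ is proper and has a Serre functor, and $\Spec^\Ser\Perf Y\cong\Sigma$ over $k$. Lemma \ref{lem:serre} (i) and Theorem \ref{thm:open} give an open immersion $Y\to\Sigma$ of $k$-schemes. Its image is closed, since $Y$ is proper by Lemma \ref{lem:serre} (iii) and $\Sigma$ is separated. Being connected and reduced, $Y$ is thus a connected component of $\Sigma$ with its reduced structure.

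We compare dimensions as in \cite[Proposition 4.1]{Huy06}. If $0\neq E\in\Perf X$ and $E\otimes\omega_X[n]\cong E[d]$, then $d=n$, as one sees from the degree of the top nonzero cohomology sheaf. By Lemma \ref{lem:serre} (ii), such an $E$ exists for $d=\dim Y$. So $\dim Y=n$. This also shows that the category determines $n$, as the only integer $d$ for which $\bS E\cong E[d]$ has a nonzero solution.

Taking $Y=X$ proves part (i). For general $Y$, both $X$ and $Y$ are $n$-dimensional connected components of $\Sigma$, which proves part (ii).
\end{proof}

Finally, the same method verifies the hypothesis in the classical case, so the theorem of Bondal--Orlov and Ballard also follows without the classification results. The statement below is from \cite{Ito25} and extends \cite[Corollary 5.4]{HO22}. It applies whenever $\omega_X$ or $\omega_X^{-1}$ is ample, by \cite[Theorem 4]{Orl09}.

\begin{corollary}
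Let $X$ be a Gorenstein proper variety such that the line bundles $\omega_X^{\otimes m}$, $m\in\mathbb Z$, split-generate $\Perf X$. Then $X\cong\Spec^\Ser\Perf X$, and every variety $Y$ with $\Perf Y\simeq\Perf X$ is isomorphic to $X$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:open} and \ref{thm:main}, it suffices to show that every prime $\cP$ fixed by $\bS$ is some $\cP_x$. Given a perfect complex $E\notin\cP$, choose $M\in\cP^\perp$ with $\Hom(E,M)\neq0$. By Lemma \ref{lem:key}, the set $\Supp E\cap\Supp M$ cannot be empty; let $x$ be a point of it. For $F\in\cP$, all the complexes $F\otimes\omega_X^{\otimes m}$ lie in $\cP$. Hence $F^\vee\otimes M\in(\Perf X)^\perp=0$, and so $x\notin\Supp F$. Thus $\cP\subset\cP_x$ and $E\notin\cP_x$. It follows that $\cP$ is an intersection of subcategories $\cP_x$, and being prime, it is one of them.
\end{proof}

\end{document}
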